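# Horizons and curvature singularities in the parabolic scalar curvature equation

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

For time symmetric initial data, the Einstein constraints ask for a metric $g$ whose scalar curvature $R$ is $16\pi$ times a given mass density. The parabolic method of Bartnik [2], Smith and Weinstein [18], and Shi and Tam [15] builds such a metric leaf by leaf.

Let $\Sigma$ be a closed connected manifold of dimension $n\ge2$. Let $\gamma_r$, $r\ge r_0$, be a smooth family of metrics on $\Sigma$, and let $R$ be a smooth function on $[r_0,\infty)\times\Sigma$. Put
$$\chi=\tfrac12\partial_r\gamma_r,\qquad \eta=\operatorname{tr}\chi,\qquad q=\tfrac12(R-R_{\gamma_r}),\qquad L_r=\Delta_{\gamma_r}+q .$$
The metric $g=u^2dr^2+\gamma_r$ has scalar curvature $R$ precisely when
$$\eta\,\partial_ru=u^2L_ru+Bu,\qquad B=\partial_r\eta+\tfrac12(\eta^2+|\chi|^2).\tag{1.1}$$
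We assume throughout:

**(H1)** $\chi$ is positive definite, i.e. the leaves are strictly convex.

**(H2)** The largest eigenvalue $\Lambda(r)$ of $L_r$ is positive.

Condition (H2) selects the regime of blow-up. Where $\Lambda\le0$, the principal eigenfunctions $\phi_r$ provide supersolutions $Ce^{Kr}\phi_r$, and no blow-up occurs.

Initial data $u(r_0)=u_0$ range over the Baire space $\mathcal U$ of positive smooth functions on $\Sigma$, with the $C^\infty$ topology. Let $[r_0,T)$ be the maximal interval of existence, and $M=[r_0,T)\times\Sigma$. *Blow-up* means $T<\infty$. The basic example is the isotropic one,
$$\Sigma=S^2,\qquad \gamma_r=r^2\omega,\qquad R=(\lambda+2)/r^2,\qquad \lambda>0,\quad r_0>0,\tag{1.2}$$
where $\omega$ is the round metric. Here every solution blows up.

For spherically symmetric solutions, blow-up is only a failure of the coordinate $r$: the manifold acquires a totally geodesic boundary at $r=T$. Smith [17] asked when this happens in general. For homothetic leaves, nondecreasing $r^2R$ and $q>0$, he proved asymptotic self-similarity and continuous extendibility, assuming that $\sqrt{T-r}\,u$ is bounded away from zero.

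Fiedler, Hell and Smith [4] then found many anisotropic self-similar solutions of (1.2) by equivariant bifurcation. They computed the Morse indices near the first four bifurcation points, and proposed to complete these metrics to black hole data. Lappicy [10] studied attractors of the rescaled equation under dissipativity assumptions. Recent applications of (1.1), such as [19], concern regimes without blow-up. These works do not determine the geometry produced by an arbitrary, or a typical, blow-up solution.

We answer Smith's question and determine the typical behavior. Our main results are Theorems 3.1, 4.2, 5.3, 6.2, 6.3 and 7.1. The first three hold for arbitrary $\gamma_r$ and $R$ subject to (H1), (H2). None of them assumes symmetry or smallness of $u_0$.

1. *Every* blow-up occurs at finite distance, and $g$ extends continuously to a compact manifold with boundary.
2. The curvature of $g$ is bounded *if and only if* the blow-up is asymptotically self-similar. Otherwise $(M,g)$ is not part of any complete $C^2$ initial data set.
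3. If $\Sigma=S^2$ and $\int R\,dA>16\pi$ on the leaves, then generic blow-up is a curvature singularity. The constant $16\pi$ is sharp.
4. In the isotropic case (1.2), every anisotropic self-similar profile is unstable, for every $\lambda>0$. For $\lambda\ge2$ a generic solution ends in a curvature singularity. For $\lambda<2$ it ends either in a curvature singularity or with the isotropic profile, and both outcomes occur on open sets.
5. For $\lambda\ge4$, an open dense set of solutions blows up on only part of the sphere, faster than the self-similar rate.
6. Near its boundary, every asymptotically self-similar solution of (1.2) is part of asymptotically flat black hole data on $\mathbb R^3$ with a regular center.

Several ideas come from other problems. Blow-up on part of the domain, at faster than self-similar rates, is known for the Euclidean Dirichlet problem; see Friedman and McLeod [5] and Winkler [20]. The log-log rate of Theorem 6.3 was predicted in [5], and established for symmetric cusps of curve shortening by Angenent and Velázquez [1]. Our function $V=\int_r^Tu$ plays the role of the support function in curve shortening [6]. Classifying stable profiles in order to find generic singularities follows the strategy of Colding and Minicozzi [3].

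Section 2 collects curvature formulas and the self-similar rescaling. Section 3 constructs the continuous extension. Section 4 characterizes bounded curvature, and Section 5 shows that unstable profiles are exceptional. Section 6 treats the isotropic case. The completion to black hole data, and what remains open, are in Section 7.

## 2 Curvature and self-similar rescaling

Fix a solution with $T<\infty$. Positive constants $c,C$ may depend on the solution, but not on $r$. Norms and integrals refer to a single leaf unless indicated otherwise. The metrics $\gamma_r$, $r_0\le r\le T$, are uniformly equivalent.

At a spatial minimum, $\partial_ru\ge-C(u^3+u)$. Hence
$$u\ge c\quad\text{on }M.\tag{2.1}$$
By the Krylov–Safonov and Schauder estimates [11], $u$ is unbounded on $M$.

The leaves have second fundamental form $\chi/u$ and mean curvature $H=\eta/u\le C$. Equation (1.1) is equivalent to
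$$\partial_rH+bH=-L_ru,\qquad b=\frac{\eta^2+|\chi|^2}{2\eta}.\tag{2.2}$$
Define the tensor-valued operator
$$P_r\psi=\nabla^2\psi-(\Delta\psi)\,\sigma,\qquad \sigma=\chi/\eta ,$$
with derivatives taken in $\gamma_r$.

**Lemma 2.1** *If the Ricci curvature of $g$ is bounded, then $|P_ru|\le Cu$. If $|\nabla u|+|\nabla^2u|\le Cu$, then the full curvature tensor of $g$ is bounded.*

**Proof:** Let $w=1/u$ and $N=w\partial_r$. By the Gauss equation and (2.1), the purely tangential curvature components are always bounded. By the Codazzi equation, the components with one normal entry are $O(w+|\nabla w|)$. The Riccati equation reads
$$\operatorname{Rm}(\cdot,N,N,\cdot)=-w\nabla^2u-w\,\partial_r(w\chi)+w^2\chi^2 .$$
Since $\eta\,\partial_rw=-L_ru-Bw$, the right side is $-wP_ru+O(1)$. The tangential part of the Ricci tensor has this same form. Both claims follow. ⋈

Define the rescaled variables by $e^{-2s}=2(T-r)$ and $\nu=e^{-s}u$. Then
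$$\eta\,\partial_s\nu=\nu^2L_r\nu-\eta\nu+e^{-2s}B\nu.\tag{2.3}$$
A *profile at radius $T$* is a positive smooth solution $\nu_*$ of
$$G(\nu_*):=L_T\nu_*-\eta_T/\nu_*=0.\tag{2.4}$$
The blow-up is *asymptotically self-similar* if $\nu(s)$ converges in $C^\infty$ to a profile. The operator $-G$ is the $L^2$ gradient of
$$E(\nu)=\int\Big(\tfrac12|\nabla\nu|^2-\tfrac12q\nu^2+\eta\log\nu\Big),$$
where all coefficients are taken at $r=T$. The next lemma is Simon's convergence argument [16], which was applied to homothetic leaves in [17].

**Lemma 2.2** *If $c\le\nu\le C$, then $\nu(s)$ converges in $C^\infty$ to a profile $\nu_*$. If moreover $E(\nu(s))-E(\nu_*)\le C\|G(\nu(s))\|_2^2$ for large $s$, then the convergence is exponential in $L^2$.*

**Proof:** Equation (2.3) is uniformly parabolic, so $\nu$ is bounded in every $C^k$. Therefore
$$\eta_T\nu^{-2}\partial_s\nu=G(\nu)+O(e^{-2s}).$$
With $\Gamma=\|G(\nu)\|_2+e^{-2s}$ and a large constant $K$, this gives
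$$\|\partial_s\nu\|_2\le C\Gamma,\qquad \frac{d}{ds}\big(E(\nu)+Ke^{-4s}\big)\le-c\Gamma^2 .$$
Thus $E(\nu)$ has a limit $E_\infty$, and the compact set of accumulation points of $\nu(s)$ consists of profiles of energy $E_\infty$. Put $\mathcal E=E(\nu)-E_\infty+Ke^{-4s}>0$.

Near each profile in $C^{2,\alpha}$, the Łojasiewicz–Simon inequality [16] gives $|E(\nu)-E(\nu_*)|^{1-\vartheta}\le C\|G(\nu)\|_2$ for some $\vartheta\in(0,\frac12]$. By compactness, $\mathcal E^{1-\vartheta}\le C\Gamma$ for some such $\vartheta$ and all large $s$. Hence $\|\partial_s\nu\|_2\le-C(\mathcal E^\vartheta)'$, which proves convergence.

Under the additional hypothesis we may take $\vartheta=\frac12$. Then $\mathcal E'\le-c\mathcal E$ and $\|\nu-\nu_*\|_2\le C\mathcal E^{1/2}$. ⋈

## 3 Continuous extension

The function $u$ can be very large, but its radial integral solves an elliptic equation with bounded right side. We exploit this now.

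Let $\phi_r>0$ be the normalized principal eigenfunction of $L_r$. It depends smoothly on $r$. Put
$$a(r)=\int u,\qquad m(r)=\int\phi_rH .$$
Then $m$ is comparable to $\|H\|_1$. Testing (2.2) with $\phi_r$ gives $m'=-\Lambda\int\phi_ru+O(m)$. By (H2),
$$-Ca-Cm\le m'\le-ca+Cm .\tag{3.1}$$
Integrating the upper bound, with integrating factor $e^{-Cr}$, we obtain
$$\int_r^Ta(\rho)\,d\rho\le C\,m(r).\tag{3.2}$$

**Theorem 3.1** *Consider any solution with $T<\infty$, and let $V(r,x)=\int_r^Tu(\rho,x)\,d\rho$.*

*Then $V(r)$ is bounded in $W^{2,p}(\Sigma)$ for every $p<\infty$, and tends to zero in $C^1$ as $r\to T$. The mean curvatures $H(r)$ converge weak-$*$ in $L^\infty$ to a function $H_T\ge0$.*

*In the $C^1$ coordinates $(y,x)=(V(r,x),x)$, the metric $g$ extends continuously to the compact manifold $\bar M=\{0\le y\le V(r_0,x)\}$. On the new boundary $y=0$ it equals $dy^2+\gamma_T$.*

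**Proof:** Let $U(r)=\int_{r_0}^ru\,d\rho$. By (3.2), $U$ is bounded in $L^1$. Write $\dot L_r$ for the $r$-derivative of the differential operator $L_r$. We integrate $\partial_r(L_rU)=L_ru+\dot L_rU$ and use (2.2):
$$L_rU(r)=H(r_0)-H(r)-\int_{r_0}^rbH\,d\rho+\int_{r_0}^r\dot L_\rho U\,d\rho .\tag{3.3}$$
Since $H$ is bounded, the elliptic $L^p$ estimate gives
$$\|U(r)\|_{W^{2,p}}\le C+C\int_{r_0}^r\|U(\rho)\|_{W^{2,p}}\,d\rho .$$
By Gronwall's lemma, $U$ is bounded in $W^{2,p}$. It increases with $r$, so it converges in $C^1$ to a limit $U_T$. This proves the claims about $V=U_T-U$. Identity (3.3) shows that $H(r)$ converges in distributions, and hence weak-$*$.

Because $\partial_rV=-u<0$, the map $(r,x)\mapsto(V,x)$ is a $C^1$ diffeomorphism of $M$ onto $\bar M\setminus\{y=0\}$. From $dy=-u\,dr+d_xV$ we get
$$g=(dy-\beta)^2+\gamma_{r(y,x)},\qquad \beta=(d_xV)(r(y,x),x).\tag{3.4}$$
By (2.1), $T-r\le Cy$. Therefore $r\to T$ and $\beta\to0$ uniformly as $y\to0$. ⋈

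## 4 Bounded curvature and self-similar blow-up

By Lemma 2.1, a curvature bound imposes an overdetermined system on each leaf. We need two properties of that system.

**Lemma 4.1** *(a) For $1<p<\infty$, and uniformly in $r\in[r_0,T]$,*
$$\|\psi\|_{W^{2,p}}\le C_p\big(\|P_r\psi\|_p+\|\psi\|_1\big).$$

*(b) Let $\psi\in W^{2,2}\cap C^1$ satisfy $|P_T\psi|\le C|\psi|$ almost everywhere. If $\psi$ vanishes on a set of positive measure, then $\psi\equiv0$.*

**Proof:** The tensor $\sigma$ has rank $n\ge2$. Hence the symbol $\xi\otimes\xi-|\xi|^2\sigma$ is nonzero for $\xi\ne0$. Part (a) is the standard estimate for operators with injective symbol.

For (b), put $f=\Delta\psi$ and $F=P_T\psi$, so that $\nabla^2\psi=f\sigma+F$. Taking the divergence gives, in distributions,
$$(\gamma_T-\sigma)(\nabla f,\cdot)=\operatorname{div}F+f\operatorname{div}\sigma-\operatorname{Ric}_{\gamma_T}(\nabla\psi,\cdot).$$
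Since $\sigma>0$ has trace one and $n\ge2$, the tensor $\gamma_T-\sigma$ is invertible. In normal coordinates about any point we therefore have
$$\partial_if=\sum_j\partial_jF'_{ij}+F''_i,\qquad |F'|\le C|\psi|,\qquad |F''|\le C\big(|f|+|\partial\psi|+|\psi|\big).$$

Let $D$ be a coordinate ball of small radius $\rho$, and let $\|\cdot\|$ denote the norm of $L^2(D)$. The inequality of Nečas [14] states that
$$\|f-f_D\|\le C_n\sup\Big\{\int_Df\operatorname{div}X:\ X\in H^1_0(D;\mathbb R^n),\ \|\partial X\|\le1\Big\},$$
where $f_D$ is the mean of $f$. Consequently
$$\|f-f_D\|\le C\|\psi\|+C\rho\big(\|f\|+\|\partial\psi\|\big).$$

Suppose that $Z=\{\psi=0\}$ covers at least half of $D$. The functions $\psi$, $\partial\psi$ and $f$ vanish almost everywhere on $Z$. Hence $\|f\|\le C\|f-f_D\|$. The Poincaré inequality gives $\|\psi\|\le C\rho\|\partial\psi\|$ and $\|\partial\psi\|\le C\rho\|\partial^2\psi\|$. Altogether,
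$$\|\partial^2\psi\|\le C\big(\|f\|+\|\partial\psi\|+\|\psi\|\big)\le C\rho\,\|\partial^2\psi\| .$$
So $D\subset Z$, provided $\rho$ is below a fixed constant.

Start with a small ball about a density point of $Z$, and double its volume repeatedly. We find that $Z$ contains a ball of fixed radius about each of its density points. These points thus form a nonempty open and closed set, and $Z=\Sigma$. ⋈

**Theorem 4.2** *For any solution with $T<\infty$ the following are equivalent:*

*(i) the Ricci curvature of $g$ is bounded on $M$;*

*(ii) $\max u(r)\le C\min u(r)$ for all $r<T$;*

*(iii) the blow-up is asymptotically self-similar;*

*(iv) the full curvature tensor of $g$ is bounded on $M$.*

*If they hold, then $H_T=0$, the extension of Theorem 3.1 is $C^1$, and the boundary $y=0$ is totally geodesic.*

**Proof:** *(i) implies (ii).* Put $\psi_r=u(r)/a(r)$. Lemmas 2.1 and 4.1(a) give $\|\psi_r\|_{W^{2,p}}\le C\|\psi_r\|_p$. Since $\|\psi_r\|_1=1$, interpolation yields
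$$\|\psi_r\|_{W^{2,p}}\le C_p .\tag{4.1}$$
Every sequence $r_k\to T$ thus has a subsequence along which $\psi_{r_k}$ converges in $C^1$, and weakly in $W^{2,p}$. The limit $\psi$ satisfies $\int\psi=1$ and $|P_T\psi|\le C\psi$. By Lemma 4.1(b),
$$\psi>0\quad\text{almost everywhere.}\tag{4.2}$$

Next we claim the reverse Hölder inequality
$$\|H(r)\|_p\le C_p\,m(r),\qquad 1<p<\infty.\tag{4.3}$$
If $H_T\not\equiv0$, then $m\ge c$, and (4.3) follows from $H\le C$. If $H_T\equiv0$, then (2.2) gives
$$H(r)=\int_r^Te^{\int_r^\rho b}\,L_\rho u\,d\rho .$$
By (4.1), $\|L_\rho u\|_p\le Ca(\rho)$. Now (4.3) follows from (3.2).

By (4.3) with $p=2$ and the Cauchy–Schwarz inequality, $H\ge cm$ on a set of measure at least $c$. On that set,
$$\psi_r=\frac{\eta}{aH}\le\frac{C}{am}.$$
If $am$ were unbounded, some limit $\psi$ would vanish on a set of positive measure, contrary to (4.2). So $am\le C$, and (4.3) gives
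$$\|1/\psi_r\|_p\le Ca\|H\|_p\le C_p .$$

Finally fix $p>n$. By (4.1) the functions $\psi_r$ are uniformly bounded and uniformly Lipschitz. Hence $\int\psi_r^{-p}\ge c(\min\psi_r)^{n-p}$. It follows that $\min\psi_r\ge c$, which proves (ii).

*(ii) implies (iii).* Now $u$, $a$ and $1/m$ are all comparable. The function $m$ has a limit by Theorem 3.1, and the limit is zero because $u$ is unbounded. By (3.1), $-C\le(m^2)'\le-c$ near $T$. Thus $m^2$ is comparable to $T-r$, that is, $c\le\nu\le C$. Lemma 2.2 applies.

*(iii) implies (iv)* by Lemma 2.1, and *(iv) implies (i)* trivially.

Assume (iii). Then $H\to0$ uniformly, $V$ is smooth on $M$, and $V(r)\to0$ in $C^\infty(\Sigma)$. In (3.4), as $y\to0$, we have uniformly
$$\partial_yr=-\frac1u\to0,\qquad \partial_xr=\frac{\partial_xV}{u}\to0,$$
$$\partial_y\beta=\frac{d_xu}{u}\to d\log\nu_*,\qquad \partial_x\beta=\partial_x^2V-\frac{\partial_xu\otimes\partial_xV}{u}\to0 .$$
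So $g$ is $C^1$ up to $y=0$. There $\beta=0$, and the $y$-derivatives of the tangential components of $g$ vanish. The boundary is totally geodesic. ⋈

**Corollary 4.3** *If the blow-up is not asymptotically self-similar, then $(M,g)$ admits no isometric embedding into a complete $C^2$ Riemannian manifold of the same dimension.*

**Proof:** By Theorem 3.1, $M$ has finite diameter. Its image would be relatively compact, so its curvature would be bounded. ⋈

## 5 Unstable profiles and their stable sets

The linearization of (2.3) at a profile $\nu_*$, in the limit $s\to\infty$, is
$$\mathcal A=\eta_T^{-1}\nu_*^2L_T+1 .$$
It is self-adjoint for $\langle h,k\rangle=\int hk\,\eta_T\nu_*^{-2}$. Its largest eigenvalue is $2$, with eigenfunction $\nu_*$. This mode merely shifts the blow-up radius.

The *Morse index* $i(\nu_*)\ge1$ is the number of positive eigenvalues of $\mathcal A$, with multiplicity. We call $\nu_*$ *unstable* if $i(\nu_*)\ge2$.

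**Lemma 5.1** *If $\Sigma=S^2$ and $i(\nu_*)=1$, then $\int q\le4\pi$ on the leaf $r=T$. Equivalently, $\int R\le16\pi$.*

**Proof:** We use the balancing argument of Hersch [9]. There is a conformal diffeomorphism $X:(\Sigma,\gamma_T)\to S^2\subset\mathbb R^3$ whose components satisfy $\langle X_j,\nu_*\rangle=0$. Index one then gives $\sum_j\langle\mathcal AX_j,X_j\rangle\le0$, that is,
$$\int\big(q+\eta_T\nu_*^{-2}\big)\le\sum_j\int|\nabla X_j|^2=8\pi .$$
Dividing (2.4) by $\nu_*$ and integrating gives
$$\int\eta_T\nu_*^{-2}=\int q+\int|\nabla\log\nu_*|^2\ge\int q .$$
Hence $\int q\le4\pi$. By Gauss–Bonnet, $2\int q=\int R-8\pi$. ⋈

The next lemma transfers instability from the blow-up radius to the initial data. It needs no hyperbolicity of the profile. The use of backward uniqueness for such a transfer is classical; see Henry [8].

**Lemma 5.2** *Let $\nu_*$ be a profile at radius $T_*>r_0$. Suppose that $\theta\in\mathbb R$ is not an eigenvalue of $\mathcal A$, and that at least two eigenvalues exceed $\theta$. Let $\theta'<\theta$.*

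*Then there is $\delta>0$ such that the data satisfying*
$$|T-T_*|\le\delta,\qquad \|\nu(s)-\nu_*\|_{C^2}\le\delta\ \text{ for large }s,\qquad \|\nu(s)-\nu_*\|_2=O(e^{\theta's})$$
*form a meager subset of $\mathcal U$.*

**Proof:** *Step 1: an invariant cone.* Split $h=h_++h_-$ according to the eigenvalues above and below $\theta$. Put
$$\Phi(h)=\langle h_+,h_+\rangle-\langle h_-,h_-\rangle .$$
Consider two solutions with the *same* blow-up radius $T$. Their rescaled difference $h=\nu_1-\nu_2$ solves
$$\partial_sh=\eta^{-1}\nu_1^2L_rh+\big(\eta^{-1}(\nu_1+\nu_2)L_r\nu_2-1+e^{-2s}B/\eta\big)h=:\mathcal Ah+\mathcal Kh .$$
Suppose that $|T-T_*|$, $e^{-2s}$ and $\|\nu_j-\nu_*\|_{C^2}$ are at most $\delta$. Then the leading coefficients of $\mathcal K$ are $O(\delta)$ in $C^1$, and the others are $O(\delta)$ in $C^0$. Hence $|\langle\mathcal Kh,k\rangle|\le C\delta\|h\|_{H^1}\|k\|_{H^1}$. Since $h_+$ lies in a finite-dimensional space,
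$$\begin{aligned}\tfrac12\Phi'-\theta\Phi&=\langle(\mathcal A-\theta)h_+,h_+\rangle-\langle(\mathcal A-\theta)h_-,h_-\rangle+\langle\mathcal Kh,h_+-h_-\rangle\\&\ge(c-C\delta)\|h\|_{H^1}^2 .\end{aligned}$$
The constants here do not depend on the two solutions. Fix $\delta<\min\{c/C,\ \min\nu_*,\ T_*-r_0\}$. Then
$$e^{-2\theta s}\,\Phi(h(s))\ \text{ is nondecreasing.}\tag{5.1}$$

*Step 2: closed pieces.* For large integers $k$ let $F_k$ consist of the data with $|T-T_*|\le\delta$, with $\nu\le k$ throughout, and with
$$\|\nu(s)-\nu_*\|_{C^2}\le\delta,\qquad\|\nu(s)-\nu_*\|_2\le ke^{\theta's}\qquad\text{for }s\ge k .$$
These sets cover the set in the lemma.

Suppose that data in $F_k$ converge in $\mathcal U$, and that their blow-up radii converge to $T'$. The bound $\nu\le k$ and continuous dependence show that the limit solution exists on $[r_0,T')$ and inherits all the bounds. Since $\delta<\min\nu_*$, it blows up at $T'$. Thus $F_k$ is closed, and $T$ is continuous on $F_k$.

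*Step 3: empty interior.* Suppose that $u_0$ is an interior point of $F_k$. Fix $r_1<T(u_0)$ so close to $T(u_0)$ that the corresponding $s_1$ satisfies $s_1>k$ and $e^{-2s_1}<\delta$. These inequalities persist for nearby data.

Let $J$ be the derivative of the map $u_0\mapsto u(r_1)$. It is the solution operator of a linear uniformly parabolic equation with smooth coefficients. The adjoint equation has backward uniqueness [12], so $J(C^\infty)$ is dense in $L^2$. We can therefore choose a plane $W\subset C^\infty$ on which $\Phi\circ J$ is positive definite.

For small $\varepsilon>0$, the function
$$\xi\mapsto T(u_0+\varepsilon\xi)-T(u_0-\varepsilon\xi)$$
is continuous and odd on the unit circle of $W$. So it vanishes at some $\xi$. The two corresponding solutions have the same blow-up radius. At $r_1$ they differ by $2\varepsilon J\xi+O(\varepsilon^2)$, so $\Phi>0$ there.

By (5.1), $\|h(s)\|_2\ge ce^{\theta s}$ for all large $s$. This contradicts $\|h(s)\|_2\le2ke^{\theta's}$. ⋈

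**Theorem 5.3** *Outside a meager subset of $\mathcal U$, every solution which blows up either has unbounded Ricci curvature, or is asymptotically self-similar with a profile of Morse index one.*

*If $\Sigma=S^2$ and $\int R>16\pi$ on every leaf, then only the first alternative occurs.*

**Proof:** For each pair $(T_*,\nu_*)$ with $\nu_*$ unstable, apply Lemma 5.2 with $\theta'=0$ and a small $\theta>0$. These pairs form a subset of the separable space $\mathbb R\times C^2(\Sigma)$. So countably many of the resulting open $\delta$-neighborhoods cover them all. Hence the data which lead to an unstable profile form a meager set. Theorem 4.2 proves the first claim, and Lemma 5.1 the second. ⋈

## 6 Generic blow-up for isotropic scalar curvature

We now assume (1.2), and put $\mu=\lambda/2$ and $L=\Delta_\omega+\mu$. As in [17], the substitution $v=r^{-1/2}u$, $t=(r-r_0)/2$ gives
$$\partial_tv=v^2Lv .\tag{6.1}$$
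Comparison with spatially constant solutions shows that the blow-up time $\tau$ is finite. Comparison with the scaled solutions $\kappa v(\kappa^2t)$ shows that $\tau$ depends continuously on the data.

In this section we rescale by $e^{-2s}=2(\tau-t)$ and $\nu=e^{-s}v$, so that
$$\partial_s\nu=\nu^2L\nu-\nu.\tag{6.2}$$
Profiles now solve $\nu_*L\nu_*=1$. They differ from those of Section 2 by a constant factor and have the same Morse indices. Lemmas 2.2 and 5.2 use only the form of (2.3), so they apply here with $\eta=1$ and $B=0$.

**Lemma 6.1** *For every $\lambda>0$, every nonconstant profile is unstable. The constant profile is unstable exactly when $\lambda>2$.*

**Proof:** Let $i(\nu_*)=1$. By Lemma 5.1, $\mu\le1$. The operator $\nu_*^2L=\mathcal A-1$ has the eigenvalue $1$, and all its other eigenvalues are at most $-1$. Thus *all* its eigenvalues have modulus at least one. By self-adjointness,
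$$\int\nu_*^2(Lh)^2\ge\int\nu_*^{-2}h^2\qquad\text{for all smooth }h .$$
Choose $h=1$ and use $1/\nu_*=L\nu_*$:
$$\mu^2\int\nu_*^2\ge\int(L\nu_*)^2 .\tag{6.3}$$

On spherical harmonics of degree $\ell$, the operator $L$ acts as $\mu-\ell(\ell+1)$. If $\mu<1$, this number has modulus greater than $\mu$ for all $\ell\ge1$. So (6.3) forces $\nu_*$ to be constant. If $\mu=1$, it forces $\nu_*=\alpha+\xi$ with $\alpha$ constant and $\xi$ of degree one. Then $1=\nu_*L\nu_*=\alpha^2-\xi^2$, and $\xi=0$.

At the constant profile, the eigenvalues of $\mathcal A$ are $2-\ell(\ell+1)/\mu$. This gives the last claim. ⋈

**Theorem 6.2** *Assume (1.2).*

*(a) For every $\lambda>0$, the data which lead to an anisotropic profile form a meager set.*

*(b) For $\lambda\ge2$, the Ricci curvature of $g$ is unbounded for a residual set of data.*

*(c) For $0<\lambda<2$, the data which lead to the constant profile form a nonempty open set. Apart from a meager set, all other data give unbounded Ricci curvature.*

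Since $\int R=4\pi(\lambda+2)$, part (c) shows that the constant $16\pi$ in Theorem 5.3 cannot be lowered.

**Proof:** Part (a), part (b) for $\lambda>2$, and the last claim of (c) follow from Theorems 4.2, 5.3 and Lemma 6.1.

*The case $\lambda=2$.* We must show that the data with $\nu\to1$ form a meager set. Here $G'(1)=\Delta+2$, whose kernel consists of the harmonics of degree one. Write $\nu=1+\xi+z$, with $\xi$ in the kernel and $z$ orthogonal to it.

For small $\xi$, the implicit function theorem provides a unique small $z(\xi)\in H^2$ such that $G(1+\xi+z(\xi))$ lies in the kernel. Near $\nu=1$ it also gives $\|z-z(\xi)\|_{H^2}\le C\|G(\nu)\|_2$. Since $z(\xi)$ is a critical point of $E$ for fixed $\xi$,
$$E(\nu)\le E(1+\xi+z(\xi))+C\|G(\nu)\|_2^2 .$$
After a rotation, $\xi=\varepsilon x_3$. Then $(\Delta+2)z(\xi)=\xi^2+O(\varepsilon^3)$, so $z(\xi)=\frac14\varepsilon^2(1-x_3^2)+O(\varepsilon^3)$. Expanding $E$ gives
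$$E(1+\xi+z(\xi))-E(1)=\int\Big(\tfrac12\xi^2z(\xi)-\tfrac14\xi^4\Big)+O(\varepsilon^5)=-\frac{2\pi}{15}\varepsilon^4+O(\varepsilon^5).$$
This sign agrees with the subcritical pitchfork found in [4].

Thus $E(\nu)-E(1)\le C\|G(\nu)\|_2^2$ near $\nu=1$. By Lemma 2.2, convergence to $1$ is always exponential. The eigenvalues of $\mathcal A$ are $2,0,0,0,-4,\dots$ We apply Lemma 5.2 with $\theta=-1/(2j)$ and $\theta'=-1/j$, for $j=1,2,\dots$, each time for countably many $T_*$. This proves (b).

*Openness for $\lambda<2$.* Write $v=\bar v(t)e^f$, where $f$ has mean zero, and define $t'$ by $dt'=\bar v^2dt$. Then
$$\partial_{t'}f=e^fLe^f-\frac1{4\pi}\int e^fLe^f .$$
The linearization at $f=0$ is $\Delta+2\mu$ on functions of mean zero. Its spectrum lies in $(-\infty,\lambda-2]$. By the principle of linearized stability [13, Section 9.1], $f=0$ is asymptotically stable in $C^{2,\alpha}$.

A solution which enters a small neighborhood of $f=0$ therefore satisfies Theorem 4.2(ii), and its profile is constant. Conversely, every solution with constant profile enters that neighborhood. Entering it is an open condition, and constant data satisfy it. ⋈

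We now describe a mechanism for the singularities. By the Aronson–Bénilan type inequality of [17, Section 2], $\sqrt t\,v$ is nondecreasing. Hence $w=1/v$ converges pointwise and boundedly to a limit $w_\tau$, which is a constant multiple of $H_T$.

We call the blow-up *regional* if $w_\tau>0$ on a set of positive area, and *total* otherwise. Regional blow-up has unbounded Ricci curvature, by Theorem 4.2.

**Theorem 6.3** *Assume (1.2).*

*(a) For every $\lambda>0$, the data with regional blow-up form a nonempty open subset of $\mathcal U$.*

*(b) For $\lambda\ge4$, this set is also dense.*

*(c) In regional blow-up, $u$ tends to infinity on a set of positive area and stays bounded on another. Moreover*
$$\limsup_{r\to T}\ \frac{(T-r)\max u(r)^2}{\log\log\frac1{T-r}}>0 .$$

**Proof:** Here we put $V(t)=\int_t^\tau v$. By Theorem 3.1, $V\to0$ uniformly. Since $\partial_tw=-Lv$, we have $LV=w-w_\tau$. For *total* blow-up it follows that
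$$\frac{d}{dt}\int Vw=-\int vw-\int v\,LV=-8\pi,$$
and therefore
$$V>0,\qquad LV=w,\qquad \int Vw=8\pi(\tau-t).\tag{6.4}$$

*Openness.* Let solutions $v^k$ with total blow-up converge to $v$ at $t=0$. Then $\tau_k\to\tau$. Choose $t_k<\min\{\tau,\tau_k\}$ tending to $\tau$ so slowly that $w^k(t_k)-w(t_k)\to0$ uniformly.

By (6.4), the functions $V_k=V^k(t_k)$ are positive, $LV_k$ is uniformly bounded, and $\mu\int V_k=\int w^k(t_k)$. So they are bounded in $W^{2,p}$. A subsequence converges uniformly to some $W\in W^{2,p}$ with
$$W\ge0,\qquad LW=w_\tau,\qquad\int Ww_\tau=0 .$$
Thus $w_\tau=0$ almost everywhere on $\{W>0\}$. Also $w_\tau=LW=0$ almost everywhere on $\{W=0\}$. The blow-up of $v$ is total.

*Density for $\lambda\ge4$.* Consider two solutions with total blow-up at the same time $\tau$, and put $h=V_1-V_2$. Then $Lh=w_1-w_2$ and $\partial_th=v_1v_2Lh$. As in the $H^{-1}$ contraction for porous medium equations,
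$$\frac{d}{dt}\int hLh=2\int v_1v_2(Lh)^2\ge0 .$$
Moreover $\int hLh\to0$ as $t\to\tau$. Unless the two solutions coincide, we conclude that
$$\int hLh<0\quad\text{at }t=0.\tag{6.5}$$

Now fix any initial value $w_0$ and a small $\varepsilon>0$. By oddness, as in Lemma 5.2, there is a unit harmonic $\xi$ of degree one such that the data $w_0\pm\varepsilon\xi$ have the same blow-up time. Suppose that both blow up totally. Then $Lh=2\varepsilon\xi$ at $t=0$, so $h$ has degree one modulo $\ker L$. Since $\mu\ge2$, this gives $\int hLh\ge0$, contrary to (6.5). One of the two solutions is therefore regional, which proves (b).

*Existence for $\lambda<4$.* Now $L$ is invertible. By (6.4), total blow-up requires $L^{-1}w_0>0$. Let positive smooth functions $w_0$ approximate a Dirac mass at a point $x_0$. Then $L^{-1}w_0$ converges in distributions to the Green function of $L$. This function behaves like $\frac1{2\pi}\log\operatorname{dist}(\cdot,x_0)$ and is negative near $x_0$. So some of these data are regional. This completes (a).

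*Proof of (c).* Monotonicity of $\sqrt t\,v$ gives $Lv\ge-C$ for $t\ge\tau/2$. The mean value inequality for subsolutions [7, Chapter 9] then gives $\max v\le C(1+\int v)$. Comparison with constant solutions gives $\max\nu\ge\mu^{-1/2}$.

It follows that, for some $c_0>0$ and all large $s$, the set $\{\nu(s)\ge c_0\}$ has area at least $c$. Hence $\{w_\tau=0\}$ has positive area. On the other hand, $v\le C$ on some fixed set of positive area, and there $\nu\le Ce^{-s}$.

Let $S$ be large, and let $K\ge c_0$ be the maximum of $\nu$ over $S/2\le s\le S$. Fix $s$ in this interval. Since $L\nu\ge-C$ and $\int L\nu=\mu\int\nu$, we have
$$\int|L\nu|+\int|\Delta\nu|\le CK .$$
For a regular value $\kappa\in(1/S,c_0)$, both sides of the curve $\{\nu=\kappa\}$ have area at least $c$. By the isoperimetric inequality its length is at least $c$. By the divergence theorem, the integral of $|\nabla\nu|$ along it is at most $CK$. So the integral of $|\nabla\nu|^{-1}$ along it is at least $c/K$. The coarea formula gives
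$$\int_{\{\nu>1/S\}}\frac1\nu\ \ge\ \frac cK\log(c_0S).$$
By (6.2), for almost every such $s$,
$$\frac{d}{ds}\int\min\{1/\nu,\,S\}=\int_{\{\nu>1/S\}}\Big(\frac1\nu-L\nu\Big)\ge\frac cK\log(c_0S)-CK .$$
The integral on the left takes values in $[0,4\pi S]$. Integration over $[S/2,S]$ therefore yields $K^2\ge c\log S$. Since $2s=-\log(T-r)$, this proves (c). ⋈

## 7 Conclusions and outlook

Corollary 4.3 shows that a solution which is not asymptotically self-similar cannot be continued across its blow-up radius to regular initial data. We finish with a converse in the isotropic case. It supplies the regular center and the matching region asked for in [4].

**Theorem 7.1** *Assume (1.2), let the blow-up be asymptotically self-similar, and let $0<2m_0<T$.*

*Then for every $r_1<T$ close to $T$, the collar $[r_1,T)\times S^2$ embeds isometrically into a complete metric on $\mathbb R^3$ with bounded curvature and nonnegative scalar curvature. This metric is flat near the center and contains the entire Schwarzschild exterior of mass $m_0$. It is smooth off the sphere $r=T$, and $C^1$ across it. For exactly self-similar solutions $u=(T/r-1)^{-1/2}\nu_*$ it is smooth everywhere.*

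**Proof:** For any positive function $\rho$, the scalar curvature $R[\rho]$ of $\rho^{-1}dr^2+r^2\omega$ satisfies
$$r^2R[\rho]=2-2\rho-2r\partial_r\rho-2\rho^{1/2}\Delta_\omega\rho^{-1/2}.$$
Take $\rho=u^{-2}$. For $k\in\{0,m_0\}$ put $\rho_k=1-2k/r$, so that $R[\rho_k]=0$. Since $\rho\to0$ uniformly, we can choose $r_2<r_1$ such that $\rho<\rho_k$ on $[r_2,r_1]$.

On $(r_2,r_1)$ let
$$\zeta=\frac1{1+e^{f}},\qquad f=K\Big(\frac1{r_1-r}-\frac1{r-r_2}\Big).$$
Extend $\zeta$ smoothly by $1$ to the left and by $0$ to the right. Put $\tilde\rho_k=\zeta\rho_k+(1-\zeta)\rho$. Since $-\zeta'=f'\zeta(1-\zeta)$,
$$r^2R[\tilde\rho_k]=(1-\zeta)\,r^2R[\rho]+\zeta(1-\zeta)\big(2rf'(\rho_k-\rho)+O(1)\big).$$
Indeed, the remaining terms depend smoothly on $\zeta\in[0,1]$ and vanish at both endpoints. The $O(1)$ term is independent of $K$. So $R[\tilde\rho_k]\ge0$ for large $K$.

For $k=0$, continue inward to $r=0$. This gives a ball with a flat center. For $k=m_0$, continue inward to $r=2m_0$, and then through the Schwarzschild throat to its asymptotically flat end.

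Both pieces end in a copy of the collar. Glue them along $r=T$ by the reflection $y\mapsto-y$ of the coordinates (3.4). The form $\beta$ extends as an odd function of $y$, and $r$ as an even one. At $y=0$ we have $\beta=0$ and $\partial_yr=0$, so the glued metric is $C^1$. Its curvature is bounded by Theorem 4.2.

In the exactly self-similar case, $g=\nu_*^2dz^2+r(z)^2\omega$, where $r''=-T/(2r^2)$, $r(0)=T$ and $r'(0)=0$. The function $r(z)$ is smooth and even, so the reflection $z\mapsto-z$ gives a smooth metric. ⋈

The anisotropic solutions of [4] thus do occur inside smooth black hole data. Solutions of their kind, together with the isotropic one, describe the asymptotics of every blow-up with bounded curvature. But the anisotropic ones are exceptional for every value of $\lambda$. For generic data, the blow-up is either asymptotically isotropic or a curvature singularity.

Three questions are left open. For $\lambda<4$ we have not shown that the generic singular solution is regional, since total blow-up without self-similarity is not excluded. We have no upper bound to match the log-log lower bound of Theorem 6.3. Finally, (H2) excludes the marginal case $\Lambda(T)=0$, where the estimate (3.2) is no longer available.

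## References

[1] S. B. Angenent, J. J. L. Velázquez, Asymptotic shape of cusp singularities in curve shortening, *Duke Math. J.* 77 (1995), 71–110.

[2] R. Bartnik, Quasi-spherical metrics and prescribed scalar curvature, *J. Differential Geom.* 37 (1993), 31–71.

[3] T. H. Colding, W. P. Minicozzi II, Generic mean curvature flow I; generic singularities, *Ann. of Math.* 175 (2012), 755–833.

[4] B. Fiedler, J. Hell, B. Smith, Anisotropic Einstein data with isotropic nonnegative scalar curvature, arXiv:1207.2116; *Ann. Inst. H. Poincaré Anal. Non Linéaire* 32 (2015), 401–428.

[5] A. Friedman, B. McLeod, Blow-up of solutions of nonlinear degenerate parabolic equations, *Arch. Rational Mech. Anal.* 96 (1986), 55–80.

[6] M. Gage, R. S. Hamilton, The heat equation shrinking convex plane curves, *J. Differential Geom.* 23 (1986), 69–96.

[7] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

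[8] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[9] J. Hersch, Quatre propriétés isopérimétriques de membranes sphériques homogènes, *C. R. Acad. Sci. Paris Sér. A* 270 (1970), 1645–1648.

[10] P. Lappicy, Space of initial data for self-similar Schwarzschild solutions of the Einstein equations, arXiv:1808.01904.

[11] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[12] J.-L. Lions, B. Malgrange, Sur l'unicité rétrograde dans les problèmes mixtes paraboliques, *Math. Scand.* 8 (1960), 277–286.

[13] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.

[14] J. Nečas, *Direct Methods in the Theory of Elliptic Equations*, Springer, 2012.

[15] Y. Shi, L.-F. Tam, Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature, *J. Differential Geom.* 62 (2002), 79–125.

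[16] L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, *Ann. of Math.* 118 (1983), 525–571.

[17] B. Smith, Blow-up in the parabolic scalar curvature equation, arXiv:0705.3774.

[18] B. Smith, G. Weinstein, Quasiconvex foliations and asymptotically flat metrics of non-negative scalar curvature, *Comm. Anal. Geom.* 12 (2004), 511–551.

[19] W. Wang, G. Wei, Diffusion and reaction in the quasi-spherical equation: mean curvature deformations for fill-ins, arXiv:2609.13999.

[20] M. Winkler, Blow-up of solutions to a degenerate parabolic equation not in divergence form, *J. Differential Equations* 192 (2003), 445–474.
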